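\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\cA{\mathsf C_\alpha}
\newcommand\cZ{\mathcal Z}
\newcommand\cS{\mathcal S}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Exact Borel summation of the Jack heat trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

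\begin{document}
\maketitle

\begin{abstract}
The Jack heat trace is a one-parameter deformation of the central heat trace on $\mathrm U(N)$. Lemoine proved that it has a divergent large-rank expansion, valid at each fixed order, which couples two generating series of elliptic $b$-Hurwitz numbers. We turn this expansion into an identity. For every rank, time and Jack parameter, the trace is the median Borel sum of its expansion, and it factorizes exactly into lateral Borel sums of the two Hurwitz series. We also prove that the expansion is resurgent, compute its Stokes jump across the positive axis, and determine the optimal remainder bound, uniformly in the rank and the order. The proofs rest on a representation by a Gaussian random walk, which replaces the free-fermion formula of the undeformed case.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\alpha,t>0$ and $N\geq1$, and put $D_N=N+\alpha-1$. The \emph{Jack heat trace}, introduced by Lemoine \cite{Lem26}, is the trace of a heat semigroup diagonalized by the Jack Laurent polynomials in $N$ variables. It is the following sum over integer signatures:
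\begin{equation}\label{eq:Z}
Z_{\alpha,N}(t)=\sum_{\lambda_1\geq\cdots\geq\lambda_N}\exp\Bigl(-\frac{t}{2D_N}\Bigl(\alpha\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\Bigr)\Bigr).
\end{equation}
At $\alpha=1$ this is the central heat trace on $\mathrm U(N)$, or the Yang--Mills partition function of the torus. Its large-$N$ expansion, predicted by Gross and Taylor \cite{GT93}, was established by Lemoine and Ma\"ida \cite{LM25a,LM25b}.

For general $\alpha$ the expansion involves the Jack content $\cA(\lambda)=\sum_{(i,j)\in\lambda}(\alpha(j-1)-(i-1))$ of a partition. With $b=\alpha-1$, the formal series $\mathscr H_b(z;\hbar)=\sum_\lambda z^{|\lambda|}e^{\hbar\cA(\lambda)}$ generates the elliptic $b$-Hurwitz numbers of \cite{Lem26}. Set $q=e^{-t/2}$ and define formal power series in $x$ by
\[
\widehat H_m(x)=\mathscr H_b(qe^{-\alpha tmx};-tx),\qquad
\cZ(x)=\sum_{m\in\Z}q^{\alpha m^2}e^{\frac12\alpha btxm^2}\widehat H_m(x)\widehat H_{-m}(x)=\sum_{r\geq0}a_rx^r.
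\]
The main analytic theorem of \cite{Lem26} states that, for each fixed $p$,
\begin{equation}\label{eq:old}
\cR_p(N):=Z_{\alpha,N}(t)-\sum_{r<p}a_rD_N^{-r}=O_{\alpha,t,p}(D_N^{-p}).
\end{equation}
That paper also shows, for $b\geq0$, that the coefficients grow factorially. It gives no estimate uniform in $p$ and no summation theorem. This leaves two questions.

\begin{question}\label{q:exact}
Does the divergent series $\cZ$ determine $Z_{\alpha,N}(t)$ at finite $N$, and does its chiral--antichiral factorization hold exactly?
\end{question}

\begin{question}\label{q:rem}
How does the best constant in \eqref{eq:old} depend on $p$?
\end{question}

At $\alpha=1$, Question~\ref{q:exact} has been studied in physics. Vafa \cite{Vafa04} interpreted the factorization in topological string theory, and Dijkgraaf, Gopakumar, Ooguri and Vafa \cite{DGOV06} proposed exponentially small corrections to it. The closest works are those of Okuyama--Sakai \cite{OS18} and Chen--Gu--Wang \cite{CGW25}. The former obtained an exact bilinear formula for a fermionic completion of the chiral series, and compared it numerically with Borel sums at the first exponential order. The latter derived higher exponential corrections from resurgence assumptions, proposed a canonical real completion, and found two towers of complex singularities. These works use the free-fermion product formula or the quasimodularity that follows from it. Neither tool is available to us for $\alpha\neq1$, where \eqref{eq:Z} is, up to normalization, the partition function of the interacting Sutherland gas. We answer both questions for every $\alpha>0$.

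\paragraph{Main results.}
Put $A=t/8$. The Borel transform of $\Phi=\sum c_rx^r$ is $\cB\Phi(\zeta)=\sum c_r\zeta^r/r!$. Given a sequence of signs $\eps=(\eps_k)_{k\geq1}$, let $\cC_\eps$ be the path from $0$ to $+\infty$ that follows the real axis and bypasses each point $kA$, above if $\eps_k=+$ and below if $\eps_k=-$. The detours are half-circles of a common, sufficiently small radius. Set
\[
\cS^\eps\Phi(D)=D\int_{\cC_\eps}e^{-D\zeta}\,\cB\Phi(\zeta)\,\dd\zeta .
\]
The two constant sequences give the \emph{lateral sums} $\cS^\pm$. \'Ecalle's \emph{median sum} $\cS^{\rm med}$ \cite{Eca92} is the expectation of $\cS^\eps$ for random signs. One first draws $U\in(0,1)$ with the arcsine law, and then takes the $\eps_k$ independent and equal to $+$ with probability $U$. Recall that
\begin{equation}\label{eq:arcsine}
\E\bigl[(1-Uy)^{-1}\bigr]=(1-y)^{-1/2}.
\end{equation}
All these sums depend only on the coefficients of $\Phi$.

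\begin{theorem}[See Theorem~\ref{thm:sum}]\label{thm:main}
Let $\alpha,t>0$. The sums $\cS^\eps\cZ(D)$ and $\cS^\eps\widehat H_m(D)$ converge for $\Re D>\max(0,\alpha-1)$, uniformly in $\eps$. For every $N\geq1$,
\begin{equation}\label{eq:main}
Z_{\alpha,N}(t)=\cS^{\rm med}\cZ(D_N)=\sum_{m\in\Z}e^{-\frac{\alpha tNm^2}{2D_N}}\;\cS^+\widehat H_m(D_N)\;\cS^-\widehat H_{-m}(D_N).
\end{equation}
\end{theorem}

Thus the elliptic $b$-Hurwitz numbers determine the trace at every rank, with no length cutoff and no error term. The next result describes the whole Borel plane. For $l\geq1$ and $n\in\Z$ let
\[
\omega_{l,n}=\frac{(lt/2+2\pi in)^2}{2lt}.
\]
Let $\Omega_L$ be the set of sums $\sum_j\omega_j$, the empty sum included, in which each $\omega_j$ is of the form $\omega_{l,n}$ or $-\omega_{l,n}/\alpha$ and $\sum_j|\omega_j|\leq L$. This set is finite.

\begin{theorem}[See Corollary~\ref{cor:sing} and Section~\ref{sec:endless}]\label{thm:res}
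The series $\cZ$ and $\widehat H_m$ are resurgent: their Borel transforms continue analytically along every path of length less than $L$ that starts at $0$ and then avoids $\Omega_L$. Every point $kA$, $k\geq1$, is singular for the lateral continuations of $\cB\cZ$.
\end{theorem}

In particular, $\cZ$ is not Borel summable in the ordinary sense. We compute the jump between the lateral sums in Propositions~\ref{prop:jump} and~\ref{prop:stokes}. Its logarithm involves the numbers $\binom{\alpha k-1}{k-1}$, which all equal $1$ in the undeformed case. Our last result answers Question~\ref{q:rem}.

\begin{theorem}[See Section~\ref{sec:rem}]\label{thm:rem}
For $\alpha,t>0$ there is a constant $C$ such that, for all $p\geq0$,
\begin{equation}\label{eq:rem}
\sup_{N\geq1}D_N^p\,|\cR_p(N)|\leq C\Bigl(\frac8t\Bigr)^p\Bigl(p!+\alpha^p\,\Gamma(p+\tfrac12)\Bigr).
\end{equation}
For all large $p$, the reverse inequality holds with another positive constant.
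\end{theorem}

Truncation at $p=\lfloor AD_N/\max(1,\alpha)\rfloor$ therefore gives an error $O(\sqrt N e^{-tN/8})$ for $\alpha\leq1$, and $O(e^{-tN/(8\alpha)})$ for $\alpha>1$. The change at $\alpha=1$ comes from a competition between long columns and long rows, which is visible in the asymptotics of $a_r$ (Proposition~\ref{prop:large}).

\section{Exact factorization by a Gaussian walk}\label{sec:walk}

In this section we define two functions $H^\pm$ by Gaussian integrals and prove that they factorize the trace. They will be identified with lateral Borel sums in Section~\ref{sec:borel}.

\subsection{Notation and chiral integrals}

We fix $\alpha,t>0$ and write $\phi(q)=\prod_{k\geq1}(1-q^k)$. As in \cite{Lem26}, $\cZ(x)=\sum_{\mu,\nu,m}q^Ee^{-txF}$, where $\mu,\nu$ are partitions, $m\in\Z$, and
\[
E=|\mu|+|\nu|+\alpha m^2,\qquad F=\cA(\mu)+\cA(\nu)+\alpha m(|\mu|-|\nu|)-\tfrac12\alpha(\alpha-1)m^2 .
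\]
Note that $|\cA(\lambda)|\leq(1+\alpha)|\lambda|^2$. For a complex variable $D$, put
\[
g=\frac tD,\qquad s_m=\frac t2+g\Bigl(\alpha m+\frac{1-\alpha}2\Bigr),\qquad
w_s(\lambda)=\exp\Bigl(-\sum_i\lambda_i\Bigl(s+g\Bigl(\frac{\alpha\lambda_i}2-i+\frac12\Bigr)\Bigr)\Bigr).
\]
Then $w_{s_m}(\lambda)=q^{|\lambda|}e^{-g(\cA(\lambda)+\alpha m|\lambda|)}$ is the general term of $\widehat H_m(1/D)$. The factor in front of $\widehat H_m\widehat H_{-m}$ in $\cZ(1/D)$ is $e^{-\alpha s_0m^2}$. When $D=D_N$ we have $s_0=gN/2$.

Let $p_g(u)=(2\pi g)^{-1/2}e^{-u^2/(2g)}$. For $\Re g>0$ and $s\in\C$, define $R_0^\pm=1$ and
\begin{equation}\label{eq:R}
R_k^\pm(s)=\int_{(\R\mp i\pi)^k}\prod_{j=1}^k\frac{p_g\bigl(u_j-u_{j-1}-s-\alpha g(j-\frac12)\bigr)}{1-e^{-u_j}}\,\dd u_j,\qquad u_0=0 .
\end{equation}
These functions are holomorphic in $(s,g)$. The contours may be replaced by parallel lines $\mp i\eta_j+e^{i\varphi}\R$, with $0<\eta_j<2\pi$ and $\varphi$ between $0$ and $\arg g$. Indeed, the deformation meets no pole and keeps $\Re(e^{2i\varphi}/g)$ positive.

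Let $(W_j)_{j\in\Z}$ be a two-sided random walk with standard Gaussian steps and $W_0=0$. For $g>0$ and $s\in\R$, translating all variables to the real axis changes only the first Gaussian factor. Hence
\begin{equation}\label{eq:prob}
R_k^\pm(s)=e^{\pi^2/(2g)}\,\E\Bigl[e^{\pm i\pi W_1/\sqrt g}\prod_{j=1}^k\bigl(1+e^{-sj-\alpha gj^2/2-\sqrt gW_j}\bigr)^{-1}\Bigr].
\end{equation}
In this case $|R_k^\pm(s)|\leq e^{\pi^2/(2g)}$, and $H^\pm(s):=\lim_{k\to\infty}R_k^\pm(s)$ exists by dominated convergence.

\subsection{The factorization}

\begin{proposition}\label{prop:fact}
For $N\geq1$ and $D=D_N$, we have $Z_{\alpha,N}(t)=\sum_{m\in\Z}e^{-\alpha s_0m^2}H^+(s_m)H^-(s_{-m})$.
\end{proposition}

\begin{proof}
Set $V_j=s_0|j|+\alpha gj^2/2+\sqrt gW_j$. Since $\operatorname{Cov}(W_i,W_j)=(|i|+|j|-|i-j|)/2$ and $s_0=gN/2$, the term of \eqref{eq:Z} indexed by $\lambda$ equals $\E\prod_ie^{-V_{\lambda_i}}$.

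Fix $L\geq1$ and $0<\eta<\pi/L$, and let $y_j=e^{-V_j+i\eta j}$ for $|j|\leq L$. The partial fraction expansion of $\prod_j(1-zy_j)^{-1}$ gives
\begin{equation}\label{eq:pf}
\sum_{L\geq\lambda_1\geq\cdots\geq\lambda_N\geq-L}\ \prod_iy_{\lambda_i}=\sum_{m=-L}^Ly_m^N\prod_{j\neq m}(1-y_j/y_m)^{-1}.
\end{equation}
The last products are bounded, because each $y_j/y_m$ has a fixed argument that is nonzero modulo $2\pi$.

We have $\E e^{-NV_m}=e^{-\alpha s_0m^2}$. Tilting the Gaussian law by $e^{-NV_m}$ preserves covariances and changes the mean of $V_j$ to $s_0(|j-m|-|m|)+\alpha gj^2/2$. (This is the recentering behind the stationarity of Brown--Resnick processes \cite{BR77}.) Under the tilted law, $(V_{m+l}-V_m)_{l\geq1}$ and $(V_{m-l}-V_m)_{l\geq1}$ are independent Gaussian walks with means $s_{\pm m}l+\alpha gl^2/2$. The expectation of the $m$-th term in \eqref{eq:pf} is therefore
\[
e^{i\eta mN}e^{-\alpha s_0m^2}R^+_{L-m}(s_m-i\eta)\,R^-_{L+m}(s_{-m}+i\eta),
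\]
as one sees by using the contours $u_l\in\R\mp i\eta l$ in \eqref{eq:R}. Let $\eta\to0$, and then $L\to\infty$. The second limit is dominated thanks to \eqref{eq:prob}.
\end{proof}

\section{The chiral integrals at complex rank}

We now extend $H^\pm(s_m)$ to a half-plane in $D$ and compute the difference between the two signs. Fix $d>\max(0,\alpha-1)$ and let $\Pi=\{\Re D\geq d\}$. The letters $C,c,\delta$ denote positive constants that may depend on $\alpha,t,d$ and may change from line to line. On $\Pi$ we have
\[
\Re s_0\geq c,\qquad |g|/\Re g\leq C|D|,\qquad s_0^2/(2g)=AD+O(1).
\]
We write $m_+=\max(m,0)$, and we let $\Lambda_n$ stand for any quantity $\exp\bigl(C(1+|n|^{3/2}+|D|^{1/2})\bigr)$. By Young's inequality, $(Ck|D|^3)^k\leq\Lambda_k$.

\subsection{The main estimate}

\begin{proposition}\label{prop:est}
The limit $H^\pm(s_m)=\lim_LR_L^\pm(s_m)$ exists and is holomorphic for $\Re D>\max(0,\alpha-1)$. On $\Pi$, the functions $K_m^\pm=e^{-\alpha s_0m^2/2}H^\pm(s_m)$ satisfy
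\begin{equation}\label{eq:K1}
|K_m^\pm|\leq\Lambda_me^{-cm_+^2}\qquad(m\in\Z).
\end{equation}
For every small $\theta>0$ there is $\delta>0$ such that, if moreover $\pm\Im D\leq0$,
\begin{equation}\label{eq:K2}
\Bigl|K_m^\pm-e^{-\alpha s_0m^2/2}\sum_{|\lambda|+|m|\leq\theta|D|}w_{s_m}(\lambda)\Bigr|\leq\Lambda_me^{-cm_+^2-\delta|D|}.
\end{equation}
\end{proposition}

\begin{proof}
Write $s=s_m$, $\sigma=\Re s$ and $\gamma=\Re g$.

\emph{Step 1: a stopped expansion.} In \eqref{eq:R}, use $(1-e^{-u_k})^{-1}=1+e^{-u_k}(1-e^{-u_k})^{-1}$, and apply $e^{-y}p_g(y-a)=e^{-a+g/2}p_g(y-a+g)$ to each increment. This gives
\begin{equation}\label{eq:rec}
R_k^\pm(s)=R_{k-1}^\pm(s)+w_s((k))\,R_k^\pm(s-g).
\end{equation}
Let $k_i=\max\{0,\lfloor2(i-\sigma/\gamma)/\alpha\rfloor\}$. A partition $\lambda$ of length $n$ is \emph{admissible} for $s$ if $\lambda_i>k_i$ for $1\leq i\leq n$. Equivalently, $\sigma+\gamma(\alpha\lambda_i/2-i)>0$ for these $i$. Put $k(\lambda)=\min(\lambda_n,k_{n+1})$, with $k(\varnothing)=k_1$.

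Take $L\geq k_1$ and start from $R_L^\pm(s)$. Whenever a term $w_s(\lambda)R^\pm_{\lambda_n}(s-gn)$ appears, with $\lambda_0=L$, use \eqref{eq:rec} to lower its index to $k(\lambda)$. The new terms correspond to the admissible ways of adding a row to $\lambda$. The process stops because $k_i\to\infty$, and it yields
\begin{equation}\label{eq:stop}
R_L^\pm(s)=\sum_{\lambda\text{ admissible},\ \lambda_1\leq L}w_s(\lambda)\,R^\pm_{k(\lambda)}(s-g\ell(\lambda)).
\end{equation}
If $k=k(\lambda)\geq1$, then $k\leq k_{n+1}$, and either $k=k_{n+1}$ or $k=\lambda_n>k_n$. Hence
\begin{equation}\label{eq:corner}
|\sigma/\gamma+\alpha k/2-n|\leq1+\alpha .
\end{equation}

\emph{Step 2: the weights.} For admissible $\lambda\neq\varnothing$, the numbers $\sigma+\gamma(\alpha\lambda_i/2-i+1/2)$ decrease with $i$ and exceed $\gamma/2$. Their mean is at least $\sigma+\gamma(\alpha\lambda_n-n)/2\geq\sigma/2$. Chebyshev's sum inequality gives
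\begin{equation}\label{eq:w}
|w_s(\lambda)|\leq e^{-\max(\sigma,\gamma)|\lambda|/2}.
\end{equation}
Since $\sigma=\Re s_0+\alpha\gamma m$, we have $\max(\sigma,\gamma)\geq c/(1+|m|)$. The bound $\sum_\lambda e^{-y|\lambda|}\leq e^{\pi^2/(6y)}$ then gives
\begin{equation}\label{eq:M}
\sum_{\lambda\text{ admissible for }s_m}|w_{s_m}(\lambda)|\leq e^{C(1+|m|)}.
\end{equation}

\emph{Step 3: the terms with $k=k(\lambda)\geq1$.} Let $Y=s+\alpha gk/2$ and $z=Y-gn$. The rectangle $(k^n)$ has weight $w_s((k^n))=e^{-k(Y^2-z^2)/(2g)}$, and $|\Re z|\leq(1+\alpha)\gamma$ by \eqref{eq:corner}. Take $0<\eta\leq\eta_0:=\min(1,t/4)$ and compute $R_k^\pm(s-gn)$ on the lines $u_j\in\mp i\eta j/k+g\R$. Their distance to $2\pi i\Z$ is at least $\eta\gamma/(k|g|)$, so $|1-e^{-u_j}|^{-1}\leq Ck|D|/\eta$. The Gaussian factors become $p_g(gy_j-z')$, with $z'=z\pm i\eta/k$ and free real variables $y_j$, and
\[
\int_\R|p_g(gy-z')|\,|g|\,\dd y=(|g|/\gamma)^{1/2}\,e^{(\Re z)^2/(2\gamma)}\,\bigl|e^{-z'^2/(2g)}\bigr|.
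\]
The numbers $Y^2-z^2+z'^2$ and $(Y\pm i\eta/k)^2$ differ by an element of $ig\R$. Therefore
\[
|w_s((k^n))R_k^\pm(s-gn)|\leq(Ck|D|^{3/2}/\eta)^k\,\bigl|e^{-k(Y\pm i\eta/k)^2/(2g)}\bigr|.
\]
Now insert $Y=s_0+\alpha g(m+k/2)$ and expand the square. We have $\Im(Y/g)=\Im D/2$ and $\eta^2/(2t)\leq A/2$, while $\alpha^2gk(m+k/2)^2/2$ has nonnegative real part. We obtain
\begin{equation}\label{eq:rect}
\bigl|e^{-\alpha s_0m^2/2}w_s((k^n))R_k^\pm(s-gn)\bigr|\leq\Bigl(\frac{Ck|D|^{3/2}}\eta\Bigr)^k\exp\Bigl(-c(m+k)^2-\frac A2\Re D\pm\frac\eta2\Im D\Bigr).
\end{equation}
Moreover, $w_s(\lambda)=w_s((k^n))w_{s_{m+k}}(\mu)$, where $\mu_i=\lambda_i-k$ defines a partition admissible for $s_{m+k}$. By \eqref{eq:corner}, each $k$ allows only boundedly many values of $n$. We can thus sum over $\mu$ by \eqref{eq:M}, and then over $n$ and $k$, using $\Lambda_k\leq\Lambda_me^{C|m+k|^{3/2}}$. With $\eta=\eta_0/(1+|D|)$, the total contribution to $K_m^\pm$ is at most $\Lambda_me^{-cm_+^2}$. If $\pm\Im D\leq0$, the choice $\eta=\eta_0$ gains a factor $e^{-\delta|D|}$.

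\emph{Step 4: conclusion.} The terms with $k(\lambda)=0$ are bounded by \eqref{eq:M}. Hence \eqref{eq:stop} converges absolutely as $L\to\infty$, with locally bounded partial sums. This proves \eqref{eq:K1}, and Vitali's theorem gives holomorphy.

It suffices to prove \eqref{eq:K2} for large $|D|$. For small $\theta$, the condition $|m|\leq\theta|D|$ implies $\sigma\geq c$. If $|\lambda|+|m|\leq\theta|D|$, then also $\gamma(\ell(\lambda)+1)<\sigma$, so $\lambda$ is admissible and $k(\lambda)=0$. For the other admissible partitions with $k(\lambda)=0$, either $|m|>\theta|D|/2$, or $\sigma\geq c$ and $|\lambda|>\theta|D|/2$. By \eqref{eq:M} in the first case and \eqref{eq:w} in the second, they contribute $O(e^{-cm^2-\delta|D|})$ to $K_m^\pm$.
\end{proof}

\subsection{The jump between the two integrals}

Define
\[
P_m=-\frac{ms_0^2}{2g}-\frac{\alpha s_0m^2}2-\frac{\alpha^2g(4m^3-m)}{24},\qquad\psi_m^\pm=e^{P_m}H^\pm(s_m),\qquad Q_k=e^{\alpha^2g(k^3-k)/24}.
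\]
Note that $P_m-P_{m+1}=(s_m+\alpha g/2)^2/(2g)$. For $k\geq0$ and two signs $\epsilon,\epsilon'$, set
\begin{equation}\label{eq:Y}
Y_k^{\epsilon\epsilon'}=\sum_{m+m'=k}\psi_m^\epsilon\psi_{m'}^{\epsilon'}=\frac{e^{-ks_0^2/(2g)}}{Q_k}\sum_{m+m'=k}e^{-\alpha^2gk(m-m')^2/8}K_m^\epsilon K_{m'}^{\epsilon'}.
\end{equation}
Proposition~\ref{prop:fact} says that $Z_{\alpha,N}(t)=Y_0^{+-}(D_N)$. Similarly, for fixed $m$,
\begin{equation}\label{eq:X}
e^{-P_m}\psi_{m+k}^\pm=\frac{e^{-ks_0^2/(2g)}}{Q_k}\,e^{-\alpha^2gk(2m+k)^2/8}\,e^{\alpha s_0m^2/2}K^\pm_{m+k}.
\end{equation}
If $m+m'=k\geq0$, then $m_+^2+(m'_+)^2\geq(m^2+m'^2)/2\geq k^2/4$. By \eqref{eq:K1}, each sequence $(X_k)_{k\geq0}$ given by \eqref{eq:Y} or \eqref{eq:X} therefore satisfies
\begin{equation}\label{eq:class}
|e^{kAD}Q_kX_k|\leq\Lambda_0e^{-ck^2}\qquad\text{on }\Pi .
\end{equation}
For \eqref{eq:X} the constants depend on $m$.

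Let $\chi(u)=e^{-\alpha u}/(1-e^{-u})$ and define the bridge integrals
\begin{equation}\label{eq:beta}
\beta_k=2\pi i\int_{(\R+i\pi)^{k-1}}\prod_{j=1}^kp_g(u_j-u_{j-1})\prod_{j=1}^{k-1}\chi(u_j)\,\dd u_j,\qquad u_0=u_k=0.
\end{equation}
In particular $\beta_1=i\sqrt{2\pi/g}$. For any $s$, with $c_j=s+\alpha g(j-\frac12)$ and $u_0=u_k=0$, summation by parts gives
\begin{equation}\label{eq:CM}
\prod_{j=1}^kp_g(u_j-u_{j-1}-c_j)=e^{-\sum_jc_j^2/(2g)}\,e^{-\alpha\sum_ju_j}\prod_{j=1}^kp_g(u_j-u_{j-1}).
\end{equation}

\begin{lemma}\label{lem:beta}
On $\Pi$ we have $|\beta_k/Q_k|\leq(C|D|^3)^k$. Moreover, $\beta_k$ extends holomorphically to $|\arg D|<\pi$, where $|\beta_k|\leq(C|D|^3)^ke^{Ck^3/|D|}$ for $|D|\geq1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:CM} with $s=-\alpha gk/2$. It shows that $\beta_k/Q_k$ is the integral \eqref{eq:beta} with drifts $c_j=\alpha g(j-\frac{k+1}2)$ in the Gaussian factors and with $(1-e^{-u})^{-1}$ in place of $\chi$. Put $\eta=1/(1+|D|)$.

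On $\Pi$, integrate over the lines $i\eta+g\R$. There $|1-e^{-u}|^{-1}\leq C|D|^2$. Each Gaussian factor is $p_g(gy-z)$ with $y$ real and $z\in\{0,\pm i\eta\}$, so its modulus is at most $C|p_g(gy)|$. Its supremum and its $L^1$ norm along the line are both $O(|D|^{1/2})$. This proves the first bound.

For $|\arg D|<\pi$, use the lines $i\eta+e^{i\varphi}\R$ with $\varphi=\frac13\arg g$. Their distance to the poles is at least $\eta/2$, and $\Re(e^{2i\varphi}/g)\geq1/(2|g|)$, so they provide the continuation. Each Gaussian factor is now $p_g(e^{i\varphi}y-z)$ with $|z|\leq Ck/|D|$. Its modulus is at most $|g|^{-1/2}\exp\bigl((-y^2/8+3|z|^2)/|g|\bigr)$, which gives the second bound.
\end{proof}

\begin{proposition}\label{prop:jump}
On $\Pi$, we have $\psi_m^+-\psi_m^-=\sum_{k\geq1}\beta_k\psi^+_{m+k}$ for every $m\in\Z$.
\end{proposition}

\begin{proof}
In $R_L^+(s_m)$, move $u_1,\ldots,u_L$ from $\R-i\pi$ to $\R+i\pi$, in this order. The $k$-th move produces the residue at $u_k=0$. By \eqref{eq:CM},
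\[
R_L^+(s_m)-R_L^-(s_m)=\sum_{k=1}^L\beta_k\,e^{P_{m+k}-P_m}R^+_{L-k}(s_{m+k}).
\]
For real $D$ we may let $L\to\infty$, by \eqref{eq:prob} and Lemma~\ref{lem:beta}. The resulting series converges locally uniformly on $\Pi$ by \eqref{eq:class}, so the identity extends analytically.
\end{proof}

Put $\beta(T)=\sum_{k\geq1}\beta_kT^k$. If $T$ acts as the shift of the index, the proposition reads $\psi^-=(1-\beta(T))\psi^+$. A cyclic argument in the style of Spitzer \cite{Spi56} gives the logarithm of this operator.

\begin{proposition}\label{prop:stokes}
For $g>0$, as formal series in $T$,
\[
-\log(1-\beta(T))=i\sqrt{\frac{2\pi}g}\sum_{k\geq1}\frac{(-1)^{k-1}}{k^{3/2}}\binom{\alpha k-1}{k-1}\mathsf m_k(g)\,T^k,\qquad
\mathsf m_k(g)=\E\frac{(x_1\cdots x_k)^\alpha}{(\sum_j\xi_jx_j)^{\alpha k}} .
\]
Here $x_j=e^{-\sqrt gW_j}$ for the walk conditioned on $W_k=0$, and $(\xi_1,\ldots,\xi_k)$ is an independent uniform point of the standard simplex. We have $\mathsf m_k(g)\to1$ as $g\to0$, and $\mathsf m_k\equiv1$ if $\alpha=1$.
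\end{proposition}

\begin{proof}
The coefficients on both sides are entire in $\alpha$, so we may assume $0<\alpha<1$. Then $\chi$ decays exponentially on horizontal lines. Let
\[
I^\pm=\int_{(\R\mp i\pi)^k}\prod_{j\in\Z/k\Z}p_g(u_j-u_{j-1})\chi(u_j)\,\dd u_j .
\]
In $I^+$, replace each lower line by the upper line plus a small circle around $0$. The variables placed on circles cut the cycle into bridges. Hence $I^+-I^-$ is $k$ times the coefficient of $T^k$ in $\sum_{r\geq1}\beta(T)^r/r$.

We can also write $u_j=u+\sqrt gW_j$, with $W_k=0$, and integrate first in $u$. The residue theorem gives
\[
I^+-I^-=\frac{2\pi i}{\sqrt{2\pi gk}}\,\E\Bigl[(x_1\cdots x_k)^\alpha\sum_{l=1}^k\frac{x_l^{k-1-\alpha k}}{\prod_{j\neq l}(x_l-x_j)}\Bigr].
\]
The sum is a divided difference of $x^{k-1-\alpha k}$. By the Hermite--Genocchi formula it equals $(-1)^{k-1}\binom{\alpha k-1}{k-1}\E_\xi(\sum_j\xi_jx_j)^{-\alpha k}$, which proves the identity. The limit of $\mathsf m_k$ follows by dominated convergence. The case $\alpha=1$ follows because the divided difference of $1/x$ is $(-1)^{k-1}/(x_1\cdots x_k)$.
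\end{proof}

The numbers $\frac{(-1)^{k-1}}k\binom{\alpha k-1}{k-1}$ are the cluster coefficients of exclusion statistics with parameter $\alpha$; see \cite{OP19}. At $\alpha=1$, the first term agrees with the Stokes constant found in \cite{OS18}.

\section{Borel summation}\label{sec:borel}

Estimate \eqref{eq:K2} describes $H^+$ on the lower half of the line $\Re D=d$, and $H^-$ on the upper half. The jump relation supplies the missing halves. We show that this information determines the Borel transform near the positive axis, and then treat the rest of the Borel plane.

\subsection{Two lemmas on Laplace transforms}

\begin{lemma}\label{lem:trunc}
Let $\Phi(x)=\sum_jv_je^{-xe_j}$ be a formal series, where $j$ runs over a countable set, $v_j>0$ and $e_j\in\R$. Assume that $|e_j|\leq C_1n_j^2$ and $V=\sum_jv_je^{c_1n_j}<\infty$, for some $n_j\geq0$ and $c_1>0$. Then, for small $\rho>0$, the function $\cB\Phi$ is holomorphic for $|\zeta|<2\rho$, and the entire function
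\[
G^\pm(D)=D\int_0^{\pm i\rho}e^{-D\zeta}\cB\Phi(\zeta)\,\dd\zeta
\]
is $O(V)$ for $\pm\Im D\leq0$. For small $\theta>0$, on the ray $D\in d\mp i\R_+$,
\[
\sum_{n_j\leq\theta|D|}v_je^{-e_j/D}=G^\pm(D)+O(Ve^{-\delta|D|}).
\]
The constants depend only on $C_1,c_1,d,\rho,\theta$.
\end{lemma}

\begin{proof}
The Borel transform of $e^{-xe_j}$ is the Bessel function $J_0(2\sqrt{e_j\zeta})$, whose modulus is at most $\exp(2n_j\sqrt{C_1|\zeta|})$. For small $\rho$ and $|\zeta|<2\rho$, this is at most $e^{c_1n_j/2}$. Thus $|\cB\Phi|\leq V$ on that disc, and one integration by parts bounds $G^\pm$. The indices with $n_j>\theta|D|$ contribute $O(V|D|e^{-c_1\theta|D|/2})$ to $G^\pm$. For the others, use
\[
e^{-e_j/D}=D\int_0^{\pm i\infty}e^{-D\zeta}J_0(2\sqrt{e_j\zeta})\,\dd\zeta .
\]
When $\theta$ is small and $|D|$ is large, the integrand has modulus at most $e^{-|D\zeta|/2}$ for $|\zeta|\geq\rho$.
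\end{proof}

The next lemma adapts the proof of Nevanlinna's summability theorem (see \cite{Sok80}) to the paths $\cC_\eps$. Put $y_k=C_0(1+k^{3/2})$, where $C_0\geq1$ is a constant.

\begin{lemma}\label{lem:inv}
Let $B$ be holomorphic for $|\zeta|<2\rho$, and let $f$ be holomorphic on $\Pi$ with $|f|\leq\Lambda_0$. For $k\geq1$, let $f_k$ be holomorphic on $\{\eps_k\Im D\geq y_k\}$ with $|f_k|\leq\Lambda_0e^{-ck^2}$. Assume that, for both signs and for $D=d\mp iy$ with $y\geq0$,
\begin{equation}\label{eq:hyp}
f(D)=\int_0^{\pm i\rho}e^{-D\zeta}B(\zeta)\,\dd\zeta+\sum_{k:\ \eps_k=\mp,\ y_k\leq y}e^{-kAD}f_k(D)+O(e^{-\delta y}).
\end{equation}
Then $B$ continues along $\cC_\eps$, where it is $O(e^{d\Re\zeta})$, and $f(D)=\int_{\cC_\eps}e^{-D\zeta}B(\zeta)\,\dd\zeta$ for $\Re D>d$. If also $f_1=O(|D|^{-1/2})$, then $B(\zeta)=O(|\zeta-A|^{-1/2})$ as $\zeta\to A$ with $\eps_1\Im\zeta\geq0$. The constants and the radius of the detours depend only on $B$ and on the constants in the hypotheses.
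\end{lemma}

\begin{proof}
We may assume $\delta<\min(\rho,A/2)$. For $\pm\Im\zeta>0$ set
\[
U_\pm(\zeta)=\frac1{2\pi i}\int_d^{d\pm i\infty}e^{w\zeta}f(w)\,\dd w .
\]
Rotating the ray inside $\Pi$ shows that $U_+$ and $U_-$ are restrictions of a single function holomorphic on $\C\setminus\R_+$. Let $\Re D>d$. Integrating $e^{-D\zeta}U_\pm(\zeta)$ horizontally from $\zeta_0=-1\pm i$ to infinity gives
\[
\frac1{2\pi i}\int_d^{d\pm i\infty}\frac{e^{(w-D)\zeta_0}f(w)}{D-w}\,\dd w .
\]
Tilt the two rays slightly to the right, and then move $\zeta_0$ to $-1$. Cauchy's formula gives
\begin{equation}\label{eq:hankel}
f(D)=\int_{-1}^{+\infty+i}e^{-D\zeta}U_+(\zeta)\,\dd\zeta-\int_{-1}^{+\infty-i}e^{-D\zeta}U_-(\zeta)\,\dd\zeta,
\end{equation}
where the paths run above and below $\R_+$ respectively.

Insert \eqref{eq:hyp} in $U_+$. The error term gives a function holomorphic for $\Im\zeta>-\delta$. The first term gives
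\[
\frac1{2\pi i}\int_0^{-i\rho}\frac{e^{d(\zeta-\xi)}B(\xi)}{\xi-\zeta}\,\dd\xi .
\]
The $k$-th term gives an integral over a ray starting at $d+iy_k$. Rotating that ray inside $\{\Im w\geq y_k\}$ continues it to the complement of the slit $kA-i\R_+$. At distance $r$ from the slit, the best direction gives the bound
\begin{equation}\label{eq:slit}
e^{d\Re\zeta+y_k|\Im\zeta|}\int_0^\infty e^{-ru}\sup_{|w-d-iy_k|=u}|f_k(w)|\,\dd u ,
\end{equation}
which is summable in $k$. Thus $U_+$ extends to $\{\Im\zeta>-\delta\}$, slit downwards at $0$ and at the points $kA$ with $\eps_k=+$. It is $O(e^{d\Re\zeta})$ for $-\delta/2\leq\Im\zeta\leq1$, away from the slits. In the same way $U_-$ extends to $\{\Im\zeta<\delta\}$, slit upwards at $0$ and at the points $kA$ with $\eps_k=-$.

For $|\zeta|<\delta$, the function $U_+-U_-$ is a holomorphic function plus the above Cauchy integral taken from $i\rho$ to $-i\rho$. It vanishes for $\Re\zeta<0$, so the Plemelj jump formula shows that it equals $B$ for $\Re\zeta>0$. Hence $U_+-U_-$ continues $B$ along $\cC_\eps$. The singularities of $U_\pm$ at $0$ are logarithmic, so both paths in \eqref{eq:hankel} can be moved to $[-1,0]\cup\cC_\eps$. This proves the integral formula. The bound near $A$ follows from \eqref{eq:slit} with $k=1$.
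\end{proof}

\subsection{Identification of the Borel sums}

\begin{theorem}\label{thm:sum}
The Borel transforms of $\cZ$ and $\widehat H_m$ continue along every $\cC_\eps$ and are $O(e^{d\Re\zeta})$ there, uniformly in $\eps$. For $\Re D>d$,
\[
\cS^\pm\widehat H_m=H^\pm(s_m),\qquad\cS^\pm\cZ=Y_0^{\pm\pm},\qquad\cS^{\rm med}\cZ=Y_0^{+-}.
\]
Moreover, for all $N\geq1$,
\begin{equation}\label{eq:first}
Z_{\alpha,N}(t)=D_N\int_0^Ae^{-D_N\zeta}\,\cB\cZ(\zeta)\,\dd\zeta+O\bigl(D_N^{1/2}e^{-AD_N}\bigr).
\end{equation}
\end{theorem}

Since $d>\max(0,\alpha-1)$ is arbitrary and $D_N\geq\alpha$, this theorem and Proposition~\ref{prop:fact} prove Theorem~\ref{thm:main}.

\begin{proof}
\emph{Step 1: operators.} Give $\beta_j$ weight $j$. Call a series $\tau=\sum\tau_kT^k$ \emph{tame} if each $\tau_k$ is a polynomial in the $\beta_j$, homogeneous of weight $k$, whose coefficients have absolute sum at most $C^k$. If $k=\sum k_i$, then $\sum(k_i^3-k_i)\leq k^3-k$. Lemma~\ref{lem:beta} therefore gives
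\begin{equation}\label{eq:tame}
|\tau_k/Q_k|\leq\Lambda_k\qquad\text{on }\Pi\cup\{|\Im D|\geq y_k\}.
\end{equation}
It follows that tame series act on sequences satisfying \eqref{eq:class}, by $(\tau X)_l=\sum_k\tau_kX_{l+k}$. The action is associative because all sums converge absolutely. Proposition~\ref{prop:jump} gives $Y^{-\epsilon}=(1-\beta)Y^{+\epsilon}$ and $Y^{\epsilon-}=(1-\beta)Y^{\epsilon+}$.

We treat the two series together. For $\Phi=\widehat H_m$, let $X^\pm$ be the sequence \eqref{eq:X} and put $\Delta=\beta$. For $\Phi=\cZ$, let $X^\pm=Y^{\pm\pm}$ and put $1-\Delta=(1-\beta)^2$. In both cases $X^-=(1-\Delta)X^+$. Given $\eps$, define
\begin{equation}\label{eq:tau}
\tau^+=1+\sum_{r\geq1}\ \sum_{\substack{0<k_1<\cdots<k_r\\ \eps_{k_1}=\cdots=\eps_{k_r}=+}}\Delta_{k_1}\Delta_{k_2-k_1}\cdots\Delta_{k_r-k_{r-1}}T^{k_r},\qquad\tau^-=\tau^+(1-\Delta).
\end{equation}
These series are tame, uniformly in $\eps$. When $\eps_k=+$ we have $\tau_k^+=\sum_{j<k}\tau_j^+\Delta_{k-j}$, so $\tau^-_k=0$. Thus, for $k\geq1$, $\tau_k^\pm$ vanishes unless $\eps_k=\pm$. Since $\tau^+X^-=\tau^-X^+$, we can define $f$ by
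\begin{equation}\label{eq:f}
Df(D)=X_0^-+\sum_{\eps_k=+}\tau_k^+X_k^-=X_0^++\sum_{\eps_k=-}\tau_k^-X_k^+ .
\end{equation}
This function is holomorphic on $\Pi$ and satisfies $|f|\leq\Lambda_0$.

\emph{Step 2: behaviour on the two rays.} Apply Lemma~\ref{lem:trunc} to $\widehat H_m$ with $n_j=|\lambda|+|m|$ and $c_1=t/4$, so that $V=O(e^{C|m|})$. Write $G_m^\pm$ for the resulting functions. By \eqref{eq:K2}, on the ray $d\mp i\R_+$,
\begin{equation}\label{eq:KG}
K_m^\pm=e^{-\alpha s_0m^2/2}G_m^\pm+O\bigl(\Lambda_me^{-cm_+^2-\delta|D|}\bigr).
\end{equation}
Apply the same lemma to $\cZ$, with $n_j=\max(|\mu|,|\nu|)+|m|$. The corresponding truncated sum is obtained from $\sum_mK_m^\pm K_{-m}^\pm$ by substituting the truncated sums of \eqref{eq:K2}. For both choices of $\Phi$, therefore, on the same ray,
\[
X_0^\pm=D\int_0^{\pm i\rho}e^{-D\zeta}\cB\Phi(\zeta)\,\dd\zeta+O(e^{-\delta|D|}).
\]

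For $k\geq1$, let $\widetilde X_k^\pm$ be obtained from $e^{kAD}Q_kX_k^\pm$ by replacing each $K_l^\pm$ in \eqref{eq:Y} or \eqref{eq:X} by $e^{-\alpha s_0l^2/2}G_l^\pm$. Take $C_0$ large. On $\{\mp\Im D\geq y_k\}$ we then have $\Re s_0\geq t/4$ and $|g|k\leq t/C_0$, so the Gaussian factors $e^{-\alpha s_0l^2/2}$ dominate the factors containing $\alpha^2gk$. Hence $\widetilde X_k^\pm$ is holomorphic and $O(e^{-ck^2})$ on that half-plane. On the part of the ray inside it, \eqref{eq:KG} shows that $\widetilde X_k^\pm$ differs from $e^{kAD}Q_kX_k^\pm$ by $O(e^{-ck^2-\delta|D|})$.

Finally, at $D=d\mp iy$, the terms of \eqref{eq:f} with $y_k>y$ have total modulus at most $e^{-y}\sum_k\Lambda_ke^{y_k-ck^2}=O(e^{-y/2})$. Thus \eqref{eq:hyp} holds with
\[
B=\cB\Phi,\qquad f_k=\frac{\tau_k^{\eps_k}\widetilde X_k^{-\eps_k}}{DQ_k}.
\]

\emph{Step 3: conclusion.} By Lemma~\ref{lem:inv}, $\cS^\eps\Phi$ exists and equals \eqref{eq:f}. Constant sequences give $\cS^\pm\Phi=X_0^\pm$. For the random signs of the median sum, $r$ prescribed signs are all positive with probability $\E U^r$. By \eqref{eq:tau} and \eqref{eq:arcsine}, $\E\tau^+=(1-\Delta)^{-1/2}$. For $\Phi=\cZ$ this equals $(1-\beta)^{-1}$, and so
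\[
\cS^{\rm med}\cZ=\bigl((1-\beta)^{-1}Y^{--}\bigr)_0=Y_0^{+-}.
\]
To prove \eqref{eq:first}, take $d<\alpha$. Since $\beta_1=O(|D|^{1/2})$, we have $f_1=O(|D|^{-1/2})$. By the last bound of Lemma~\ref{lem:inv}, the first detour can be shrunk to the point $A$. The rest of the path then contributes $O(D_N^{1/2}e^{-AD_N})$, uniformly in $\eps$.
\end{proof}

\begin{corollary}\label{cor:sing}
Each point $kA$, $k\geq1$, is singular for both lateral continuations of $\cB\cZ$.
\end{corollary}

\begin{proof}
Let $\eps$ have a single positive sign, at position $k$. By \eqref{eq:f}, $\cS^\eps\cZ-\cS^-\cZ=\Delta_kY_k^{--}$. This would vanish if the lower continuation were regular at $kA$. As $D\to+\infty$, however, Proposition~\ref{prop:stokes} gives $\Delta_k\sim-(-2\beta_1)^k/k!$. Also, \eqref{eq:K2} and \eqref{eq:w} give $K_m^-\to q^{\alpha m^2/2}/\phi(q)$, with dominated convergence in \eqref{eq:Y}. Hence $e^{kAD}Y_k^{--}$ has a positive limit, and the difference is nonzero. The upper continuation follows by complex conjugation.
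\end{proof}

\subsection{Endless continuation}\label{sec:endless}

We now prove the first assertion of Theorem~\ref{thm:res}. We write $\cZ$ as a sum of finite-dimensional Gaussian integrals and deform their vanishing spheres, as in \cite{Pham83}. The point is to control the deformation uniformly in the dimension. For continuation with respect to a filtered set such as $(\Omega_L)$, see \cite{KS16}.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We treat $\cZ$; the proof for $\widehat H_m$ is the same with one partition.

\emph{Step 1: Gaussian integrals.} Fix $m$ and the sides $k,k'$ of the Durfee squares of $\mu,\nu$. Put $h=k+k'+1$ and $n=h+|m|$. The rows to the right of the squares and the columns below them form four arbitrary partitions $\rho,\pi,\rho',\pi'$, with at most $k,k,k',k'$ parts. Completing squares gives
\[
-tF=\tfrac12z\cdot z,\qquad z=a+\bigl(i\sqrt{\alpha t}\,\rho,\ \sqrt t\,\pi,\ i\sqrt{\alpha t}\,\rho',\ \sqrt t\,\pi',\ 0,0\bigr)\in\C^{2h}.
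\]
Here the product is bilinear, $a$ depends only on $(k,k',m)$, and $|a|\leq Cn^{3/2}$. The last two coordinates of $a$ absorb the constant term. Let $G$ be a standard Gaussian vector in $\R^{2h}$. Summing $e^{xz\cdot z/2}=\E e^{\sqrt xz\cdot G}$ over the four partitions gives, coefficientwise,
\[
\cZ(x)=\sum_{k,k',m}q^{k^2+k'^2+\alpha m^2}\,\E f(\sqrt xG),\qquad f(w)=e^{a\cdot w}\prod_{\rm blocks}\prod_j\bigl(1-q^je^{\kappa(w_1+\cdots+w_j)}\bigr)^{-1}.
\]
The coordinates are numbered within each of the four blocks, and $\kappa$ is $i\sqrt{\alpha t}$ or $\sqrt t$ according to the block. Let $M(\zeta)$ be the mean of $f$ over $\sqrt{2\zeta}\,S^{2h-1}$. Since $\E|G|^{2r}=2^r\Gamma(r+h)/\Gamma(h)$, the Borel transform of $\E f(\sqrt xG)$ is $\partial_\zeta^{h-1}(\zeta^{h-1}M)/(h-1)!$.

Fix a path as in the theorem. It suffices to continue each $M$ along it, on discs of a fixed radius, with the bound $e^{Cn^{3/2}}$. Indeed, Cauchy's estimates then cost a factor $C^h$, and the sum over $(k,k',m)$ converges. All the functions $f$ are holomorphic on a common ball. We may therefore start the path $\zeta(s)$ at one of its points close to $0$, and assume that it is smooth and stays at distance at least $r>0$ from $\Omega_L$.

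\emph{Step 2: the poles.} For $|w|^2\leq2L+1$ we have $|\kappa(w_1+\cdots+w_j)|\leq C\sqrt j$. Hence the factors with $j>J$ have a uniformly bounded product, for some $J$ depending only on $L,\alpha,t$. The other factors involve a vector $w'$ of at most $4J$ coordinates. Their poles are the hyperplanes $\kappa(w_1+\cdots+w_j)\in jt/2+2\pi i\Z$. Only finitely many such arrangements occur as $k,k'$ vary.

For a point $y$ of the $w'$-space with $|y|^2\leq2L$, let $X_y\subset\C^{2h}$ be the intersection of the hyperplanes through $y$, or the whole space if there are none. This affine space prescribes the sums of the coordinates over some disjoint intervals. Its point $w_y$ closest to $0$ is constant on each interval and zero elsewhere. Since $|w_y|\leq|y|$, we get $\frac12w_y\cdot w_y\in\Omega_L$.

The orthogonal projection $\mathsf P_y$ onto the direction of $X_y$ is a real matrix, and $w-\mathsf P_yw$ is within $|w'-y|$ of $w_y$. If $w'$ is close to $y$ and $\frac12w\cdot w$ lies on the path, it follows that
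\[
|\mathsf P_yw|^2\geq|\mathsf P_yw\cdot\mathsf P_yw|\geq r.
\]
Choose a finite smooth partition of unity $(\chi_y)$ on the ball $|w'|^2\leq2L$, subordinate to such neighbourhoods, with the support of $\chi_y$ meeting only hyperplanes through $y$. Put
\[
v(w)=\sum_y\chi_y(w')\,\frac{\overline{\mathsf P_yw}}{|\mathsf P_yw|^2}.
\]
Consider the points with $|w|^2\leq2L$ and $\frac12w\cdot w$ on the path. There $w\cdot v=1$ and $|\overline w\cdot v|\leq1$, the derivative of $v$ is bounded, and $v$ is parallel to each polar hyperplane in a fixed neighbourhood of it. All constants are independent of $(k,k',m)$.

\emph{Step 3: the deformation.} Transport the initial sphere by the flow $\dot w=\dot\zeta(s)v(w)$. The resulting cycle $\Sigma_s$ lies in the quadric $w\cdot w=2\zeta(s)$. It stays in $|w|^2<2L$, because $|w|^2/2$ grows no faster than the length of the path. It stays at a fixed distance from the poles. By Gronwall's lemma, its volume is at most $C^h\operatorname{vol}(S^{2h-1})$.

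Let $\varpi$ be the contraction of $\dd w_1\wedge\cdots\wedge\dd w_{2h}$ with the Euler vector field. For $\zeta$ near $\zeta(s)$, consider
\[
\frac{(2\zeta)^{-h}}{\operatorname{vol}(S^{2h-1})}\int_{\sqrt{\zeta/\zeta(s)}\,\Sigma_s}f\varpi .
\]
This function is holomorphic on a disc of fixed radius and bounded by $e^{Cn^{3/2}}$. At the start of the path it equals $M$. The form $f\varpi$ is closed on each quadric, away from the poles, so Stokes' theorem shows that these germs continue one another.
\end{proof}

\section{Large orders and the optimal remainder}\label{sec:rem}

It remains to prove Theorem~\ref{thm:rem}. We first find the asymptotics of the coefficients, and then combine them with \eqref{eq:first}.

\subsection{Long columns and long rows}

Write $a_r=a_r^{\rm col}+(-1)^ra_r^{\rm row}$, where
\[
a_r^{\rm col}=\frac{t^r}{r!}\sum_{F<0}q^E|F|^r,\qquad a_r^{\rm row}=\frac{t^r}{r!}\sum_{F\geq0}q^EF^r .
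\]

\begin{proposition}\label{prop:large}
Let $\vartheta(y)=\dfrac4{t\sqrt\pi\,\phi(q)^2}\sum_{m\in\Z}q^{\alpha m^2+ym+1/2}$. As $r\to\infty$,
\[
a_r^{\rm col}=\vartheta(\alpha)\,\frac{\Gamma(r+\frac12)}{A^r}\bigl(1+O(r^{-1})\bigr),\qquad
a_r^{\rm row}=\vartheta(1)\,\frac{\alpha^r\Gamma(r+\frac12)}{A^r}\bigl(1+O(r^{-1})\bigr).
\]
\end{proposition}

\begin{proof}
Put $I_r=(2r)!\,(2/t)^{2r+1}$. The function $q^yy_+^{2r}$ has integral $I_r$, and its second derivative has $L^1$ norm $O(I_r/r)$. By the Euler--Maclaurin formula, uniformly in $\xi\in\R$,
\begin{equation}\label{eq:EM}
\sum_{h\in\Z}q^h(h-\xi)_+^{2r}=q^\xi I_r\bigl(1+O(r^{-1})\bigr).
\end{equation}
Remove a longest column from the pair $(\mu,\nu)$, taking it from $\mu$ in case of a tie. Let $h$ be its length, let $S$ be the number of remaining boxes, and put $n=1+S+|m|$. The squared column lengths have sum at most $h^2+hS$. Therefore
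\[
-2F\leq(h+S/2+2\alpha|m|)^2,\qquad-2F=(h-\tfrac12\mp\alpha m)^2+O(n^2),
\]
where the sign records which partition contained the column.

By the inequality and \eqref{eq:EM}, a fixed remaining configuration contributes at most $CI_rq^{S/2+\alpha m^2-2\alpha|m|}$ to $\sum q^E(-2F)_+^r$. We may thus discard the configurations with $n>r^{1/4}$. For the others, the terms with $h\leq\theta r$ are exponentially small relative to $I_r$ if $\theta$ is small. Every $h>\theta r$ occurs, and for these values $(-2F)^r=(h-\frac12\mp\alpha m)^{2r}(1+O(n^2/r))$. Applying \eqref{eq:EM} and summing over the remaining configurations, we find
\[
\sum q^E(-2F)_+^r=\frac{2I_r}{\phi(q)^2}\sum_mq^{\alpha m^2+\alpha m+1/2}\,\bigl(1+O(r^{-1})\bigr).
\]
The first formula follows from $(2r)!/r!=4^r\Gamma(r+\frac12)/\sqrt\pi$. For the second, remove a longest row instead. Then $2F/\alpha\leq(h+S/2+2|m|)^2$ and $2F/\alpha=(h-\frac12\pm m)^2+O(n^2)$, and the same argument applies.
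\end{proof}

\subsection{The remainder at every order}

\begin{proof}[Proof of Theorem~\ref{thm:rem}]
Put $D=D_N$ and $M=AD$.

\emph{Upper bound.} Poisson probabilities with mean $M$ are $O(M^{-1/2})$. Hence the error in \eqref{eq:first} is $O(p!\,M^{-p})$, uniformly in $p$. Split $\cB\cZ=B^{\rm row}+B^{\rm col}$ according to the sign of $F$.

The function $B^{\rm row}(\zeta)=\sum_{F\geq0}q^EJ_0(2\sqrt{tF\zeta})$ is bounded on $\R_+$ and holomorphic near it, because $|J_0(z)|\leq e^{|\Im z|}$. Its contribution to \eqref{eq:first} is $\sum_{F\geq0}q^Ee^{-tF/D}+O(e^{-M})$. The Taylor remainder of this sum at order $p$ is at most $a_p^{\rm row}D^{-p}\leq C\alpha^p\Gamma(p+\frac12)M^{-p}$.

By Proposition~\ref{prop:large}, for $|y|<1$,
\[
B^{\rm col}(Ay)=\sqrt\pi\,\vartheta(\alpha)(1-y)^{-1/2}+\sum_rc_ry^r,\qquad\sum_r|c_r|<\infty .
\]
Extend the last series by zero to $y\geq1$. It differs from $\sum_{r<p}c_ry^r$ by at most $Cy^p$ on all of $\R_+$, so it contributes $O(p!\,M^{-p})$ to $\cR_p(N)$.

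For the first term, $M\int_0^1e^{-My}(1-y)^{-1/2}\dd y$ is the real part of the same integral over $e^{i\varphi}\R_+$, for any $0<\varphi<\pi/2$. On that ray, \eqref{eq:arcsine} bounds the Taylor remainder of $(1-y)^{-1/2}$ by
\[
\Bigl|\E\frac{(Uy)^p}{1-Uy}\Bigr|\leq\frac{|y|^p}{\sqrt{p+1}\,\sin\varphi}.
\]
Its contribution is at most $Cp!\,M^{-p}/(\sqrt{p+1}\sin\varphi\cos^{p+1}\varphi)$. For $\varphi=(p+2)^{-1/2}$ this is $O(p!\,M^{-p})$, which proves \eqref{eq:rem}.

\emph{Lower bound.} As $N\to\infty$, $D_N^p\cR_p(N)\to a_p$. For $\alpha>1$, Proposition~\ref{prop:large} gives the claim.

Let $\alpha\leq1$ and fix a large constant $L$. For large $p$, choose $N$ with $M=p+L\sqrt p+O(1)$, and put $p'=\lfloor M\rfloor$. By \eqref{eq:rem}, $|\cR_{p'}(N)|\leq C\sqrt Me^{-M}$. For $p\leq r<p'$, Stirling's formula gives
\[
ce^{-M}\leq\Gamma(r+\tfrac12)M^{-r}\leq C_Le^{-M}.
\]
Here $c$ and $C$ do not depend on $L$. By Proposition~\ref{prop:large}, the terms $a_rD^{-r}$ in this range are at least $ce^{-M}$ for even $r$, and at least $-C_Le^{-M}/p$ for odd $r$. Hence
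\[
\cR_p(N)=\cR_{p'}(N)+\sum_{p\leq r<p'}a_rD^{-r}\geq(cL-C-o(1))\sqrt Me^{-M}.
\]
Choose $L$ with $cL>C$. Since $p!\,M^{-p}\leq C_L\sqrt Me^{-M}$, the reverse of \eqref{eq:rem} follows.
\end{proof}

\end{document}
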